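\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,parskip}
\usepackage[T1]{fontenc}
\usepackage[colorlinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\bc}{\beta_{\mathrm c}}
\title{The condensation threshold in preferential attachment with distance-based choice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Vertices arrive at uniform locations in a $d$-dimensional torus, and each attaches to an existing vertex with probability proportional to $(\text{degree})^\beta/(\text{distance})^s$. We prove that condensation occurs, almost surely, if and only if $\beta>\max\{1,s/d\}$. This establishes and locates a phase boundary seen in simulations by Sen and Manna. Above the boundary, finitely many persistent hubs attract all but $o(n)$ of the edges, their shares converge, and all other degrees are bounded. The hub is unique for large $\beta$, whereas near the boundary the number of hubs is random. On the boundary with $s>d$ the degree tails lie between two power laws, although the attachment rule is superlinear.

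{\bf Keywords}: Preferential Attachment, Location, Condensation, Persistent Hubs, Phase Transition
\end{abstract}

\section{Introduction}

In a preferential attachment tree, each new vertex $v_{n+1}$ joins the current graph $G_n$ by choosing a neighbour $V$ according to
\begin{equation}\label{prefatt}
\mathbb P(V=v_i)=\frac{\deg_{G_n}(v_i)^\beta}{\sum_j\deg_{G_n}(v_j)^\beta}.
\end{equation}
For $\beta=1$ this is the model of Barab\'asi and Albert \cite{BA}, whose degrees follow a power law. For $\beta>1$ one vertex attracts almost all the edges, and there are further transitions at $\beta=1+1/k$. This was predicted by Krapivsky, Redner and Leyvraz \cite{KRL} and proved by Oliveira and Spencer \cite{OS}.

The capture of a positive proportion of the edges by a vanishing proportion of the vertices is called condensation. It can also arise when vertices carry a fitness \cite{BB,BCDR,DMM,FJ}. Haslegrave, Jordan and Yarrow \cite{HJY} gave the vertices locations in $[0,1]$, and let each new vertex choose from a sample according to the ranking of the locations. They found condensation at random locations, at persistent hubs, and at several points at once. Their analysis relies on the order of $[0,1]$, which makes the weight of each interval $[0,x]$ a one-dimensional stochastic approximation.

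In a spatial network, location acts through distance from the new vertex. The basic model multiplies the weights in \eqref{prefatt} by $(\text{distance})^{-s}$. It was proposed for the internet by Yook, Jeong and Barab\'asi \cite{YJB}, and studied for $\beta=1$ by Manna and Sen \cite{MS}. Sen and Manna \cite{SM} simulated it on the circle, and reported a curve in the $(s,\beta)$ plane above which condensation occurs and on which the network is scale-free. They estimated the curve to be $\beta=1$ for $s\le\frac12$, to rise above $1$ for larger $s$, and to be $\beta=s$ for $s>2$. Aldous and Huang \cite{AH} gave a heuristic argument for a similar threshold in a planar model of city growth.

The rigorous results we know of concern $\beta=1$. Jordan \cite{J10} obtained the Barab\'asi--Albert degree distribution when the dependence on distance is weak, and Jordan and Wade \cite{JW} proved a stretched exponential upper bound on the degree tail when $s>d$. The method of \cite{OS} for $\beta>1$ does not carry over. The normalising sum now depends on the location of the new vertex, so the degrees cannot be embedded in independent birth processes.

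In this paper we find the condensation threshold for all $d$ and $s$, and describe the condensate. The main difficulty is to show that condensation is almost sure when $s>d$. Competition is then local, and large vertices might keep obstructing one another and being replaced. We show that a large vertex creates a region in which no newcomer can grow, and that such a region eventually spreads over the whole torus. A Lyapunov function then yields linear degrees.

Section \ref{s:results} gives the model and our results, Section \ref{s:proofs} contains the proofs, and Section \ref{s:examples} works through two examples.

\section{Our model and results}\label{s:results}

\subsection{The model}

Fix an integer $d\ge1$ and real numbers $s>0$ and $\beta\ge0$. Let $\T=\R^d/\mathbb Z^d$, with Euclidean distance $\rho$, diameter $\Delta=\sqrt d/2$ and closed balls $B(x,r)$. The vertices $v_0,v_1,\dots$ have independent uniform locations $x_0,x_1,\dots\in\T$. We often identify a vertex with its index.

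The graph $G_1$ is the edge $v_0v_1$. Write $D_n(i)$ for the degree of $v_i$ in $G_n$, and set
\[W_n(x)=\sum_{i=0}^nD_n(i)^\beta\rho(x,x_i)^{-s},\qquad p_n(i,x)=\frac{D_n(i)^\beta\rho(x,x_i)^{-s}}{W_n(x)}.\]
We form $G_{n+1}$ by attaching $v_{n+1}$ to one vertex, which is $v_i$ with probability $p_n(i,x_{n+1})$. Given the history $\F_n$ up to time $n$, the probability that $v_i$ receives the next edge is therefore
\[P_n(i)=\int_\T p_n(i,x)\,dx.\]
Throughout, we write
\[\sigma=s/d,\qquad \bc=\max\{1,\sigma\},\qquad \theta=\beta/\bc.\]

\subsection{Results}

Let $M_n$ be the maximum degree of $G_n$, and let $X_n(k)$ be the number of its vertices of degree greater than $k$. As in \cite{HJY}, we consider the degree-weighted location measure
\[\nu_n=\frac1{2n}\sum_{i=0}^nD_n(i)\delta_{x_i}.\]
We say that \emph{condensation} occurs if some subsequential weak limit of $\nu_n$ has an atom. In its absence, $M_n=o(n)$.

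\begin{thm}\label{threshold}
The probability of condensation is $1$ if $\beta>\max\{1,s/d\}$, and $0$ otherwise.
\end{thm}

On the circle this confirms both straight parts of the curve in \cite{SM}, and shows that they extend to meet at $s=1$. Our main result describes the condensed phase. For a finite set $H$ of vertices and $a\in(0,\infty)^H$, define
\[\pi_h(a)=\int_\T\frac{a_h^\beta\rho(x,x_h)^{-s}}{\sum_{g\in H}a_g^\beta\rho(x,x_g)^{-s}}\,dx.\]

\begin{thm}\label{hubs}
Let $\beta>\bc$. Almost surely there is a finite non-empty set $H$ of vertices with the following properties.
\begin{enumerate}
\item For each $h\in H$, $D_n(h)/n$ converges to some $a_h>0$. These limits satisfy $a=\pi(a)$, and hence sum to $1$.
\item The degrees $D_n(i)$ with $i\notin H$ are bounded, uniformly in $n$ and $i$.
\item $\nu_n$ converges weakly to $\frac12\mathrm{Leb}+\frac12\sum_{h\in H}a_h\delta_{x_h}$.
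\end{enumerate}
\end{thm}

We call the elements of $H$ \emph{hubs}. The other vertices undergo the transitions of \cite{KRL,OS}, moved to the values $\beta=(1+1/k)\bc$.

\begin{thm}\label{cascade}
Let $\beta>\bc$ and let $k\ge1$ be an integer. If $k(\theta-1)>1$ then $X_n(k)$ is almost surely bounded. Otherwise, almost surely, $X_n(k)\to\infty$ and $X_n(k)=n^{1-k(\theta-1)+o(1)}$.
\end{thm}

Under \eqref{prefatt} there is only ever one hub. Here, every $s>0$ allows multiple condensation.

\begin{thm}\label{number}
Let $\beta>\bc$.
\begin{enumerate}
\item With positive probability $|H|=1$. There is $\beta^*(d,s)<\infty$ such that $|H|=1$ almost surely for $\beta>\beta^*$.
\item If $\beta$ is close enough to $\bc$, then $|H|=2$ with positive probability.
\item If $s\le d$ and $m\ge1$, then $|H|=m$ with positive probability for all $\beta$ close enough to $1$.
\end{enumerate}
\end{thm}

Finally we consider the boundary and the region below it.

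\begin{thm}\label{critical}\leavevmode
\begin{enumerate}
\item If $\beta<\bc$, then almost surely $M_n=O\bigl((\log n)^{2/(1-\theta)}\bigr)$.
\item If $s>d$ and $\beta=s/d$, there are constants $0<\kappa_1<\kappa_2<1$ such that almost surely $n^{\kappa_1}\le M_n\le n^{\kappa_2}$ for all large $n$. There are also constants $1<\tau_1<\tau_2$ and $c,C>0$ such that
\[ck^{-\tau_2}\le n^{-1}\E X_n(k)\le Ck^{-\tau_1}\qquad\text{for }2\le k\le n^{1/\tau_2}.\]
\end{enumerate}
\end{thm}

The second part gives the scale-free behaviour reported in \cite{SM} in the form of two-sided polynomial bounds. We do not prove that a single exponent exists.

\section{Proofs}\label{s:proofs}

The letters $c,C$ denote positive constants which may change from line to line. In almost sure statements they may depend on the outcome.

\subsection{Preliminaries}

If $q>\bc$, or if $q=\sigma>1$, then
\begin{equation}\label{int}
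\int_\T\min\{1,t\rho(x,y)^{-s}\}\,dx\le Ct^{1/q}\qquad(t>0).
\end{equation}
The first case follows from $\min\{1,z\}\le z^{1/q}$, and the second by scaling.

We need regularity estimates which are strongest near $x_0$. Write $\bar\imath=\max\{i,1\}$ and
\[\ell_n(x)=2+\log n+n\rho(x,x_0)^d,\qquad A_n(i)=\sum_{m=\bar\imath}^{n-1}P_m(i).\]

\begin{lem}\label{reg}
Almost surely there are $c,C$ such that, for all $n$, all $x\in\T$ and all distinct $i,j\le n$:
\begin{enumerate}
\item[(a)] $B(x,n^{-1/d})$ contains at most $C\log\ell_n(x)$ vertices of $G_n$;
\item[(b)] $W_n(x)\ge c\,(n/\log\ell_n(x))^\sigma$;
\item[(c)] $n\rho(x_i,x_j)^d\ge c\,\ell_n(x_i)^{-3}$;
\item[(d)] both $D_n(i)-2A_n(i)$ and $A_n(i)-2D_n(i)$ are at most $C\log\ell_{\bar\imath}(x_i)$.
\end{enumerate}
\end{lem}
\begin{proof}
Condition on $x_0$. For $n=2^{dm}$, divide $\T$ into $n$ equal cubes, and let $\ell$ be the value of $\ell_n$ at the centre of a cube. The sum of $\ell^{-3}$ over the cubes is $O(m^{-2})$. For large $C$, each of the following events for $G_n$ has probability $O(\ell^{-3})$:
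\begin{itemize}
\item the cube contains more than $C\log\ell$ vertices;
\item no vertex is within $(Cn^{-1}\log\ell)^{1/d}$ of its centre;
\item it contains a vertex within $(n\ell^3)^{-1/d}$ of another vertex.
\end{itemize}
The Borel--Cantelli lemma gives (a)--(c) for these $n$, and monotonicity gives them for all $n$.

Both $\exp(D_n(i)-2A_n(i))$ and $\exp(\frac12A_n(i)-D_n(i))$ are supermartingales in $n\ge\bar\imath$. By the maximal inequality, for large $C$ the probability that (d) ever fails for $i$ is $O(\E\ell_{\bar\imath}(x_i)^{-3})=O(1/(i\log^2i))$. This is summable.
\end{proof}

For $r>0$ define the smoothed sum
\[W_n(y;r)=\sum_{i\le n}D_n(i)^\beta(r+\rho(y,x_i))^{-s}.\]
It increases with $n$, and
\begin{equation}\label{smooth}
W_n(x)\ge W_n(y;r)\ \text{ for }x\in B(y,r),\qquad W_n(y;R)\ge(r/R)^sW_n(y;r)\ \text{ for }R\ge r.
\end{equation}

\begin{lem}\label{crowd}
Let $s>d$ and $t\le1$. Consider a set of vertices whose weights $D_n(i)^\beta$ sum to at most $\Gamma\ge1$ in each ball of radius $t$, and let $r\ge t$. These vertices contribute at most $C\Gamma t^{-s}$ to $W_n(y;r)$. On at least half of $B(y,r)$, they contribute at most $C\Gamma^{1+\sigma}t^{-s}$ to $W_n$.
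\end{lem}
\begin{proof}
For the first claim, sum over annuli. For the second, delete a ball of radius $c\Gamma^{-1/d}t$ around each vertex. Weights are at least $1$, so for small $c$ this deletes at most half of $B(y,r)$. At a remaining point, vertices within distance $t$ contribute at most $C\Gamma^{1+\sigma}t^{-s}$, and the rest contribute at most $C\Gamma t^{-s}$.
\end{proof}

\subsection{Vertices of small degree lose their share}

Let $Q_n(K)$ be the sum of $P_n(i)$ over vertices with $D_n(i)\le K$. The central step is the following.

\begin{prop}\label{share}
If $\beta>\bc$ then almost surely, for every $K$,
\[\liminf_{T\to\infty}\frac1{\log T}\sum_{n\le T}\frac{Q_n(K)}n=0.\]
\end{prop}

The starting point is that, almost surely,
\begin{equation}\label{summable}
\sum_n\int_\T\frac{\rho(x,x_0)^{-s}}{W_n(x)}\,dx=\sum_n\frac{P_n(0)}{D_n(0)^\beta}<\infty,
\end{equation}
since the expectation is at most $\sum_kk^{-\beta}$.

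\begin{proof}[Proof of Proposition \ref{share} for $s\le d$]
Delete the balls $B(x_i,n^{-2/d})$ for $i\le n$. The integral of $\sum_i\rho(x,x_i)^{-s}$ over what remains is $O(n\log n)$. By Markov's inequality, for any $L>0$,
\[Q_n(K)\le\frac Cn+\frac CL+K^\beta Ln\log n\int_\T\frac{dx}{W_n(x)}.\]
By \eqref{summable} and Kronecker's lemma, $\sum_{n\le T}\log n\int W_n^{-1}=o(\log T)$. Now let $L\to\infty$.
\end{proof}

For the rest of this subsection let $\beta>\sigma>1$. Fix an outcome for which Lemma \ref{reg} and \eqref{summable} hold. The argument is then deterministic. Put
\[\zeta=\frac{\beta-\sigma}2,\qquad\gamma=\frac1{4\beta}\min\Bigl\{\sigma-1,\frac1{1+\sigma}\Bigr\}.\]
Call a pair $(N,u)$, where $u$ is a vertex of $G_N$, \emph{prominent} if $D_N(u)\ge\ell_N(x_u)^\gamma$.

\begin{lem}\label{start}
There are prominent pairs with $D_N(u)$ arbitrarily large.
\end{lem}
\begin{proof}
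If not, then since $\ell_n\ge\log n$ we have $D_n(j)<\ell_n(x_j)^\gamma$ for all large $n$ and all $j\le n$. By Lemmas \ref{reg}(a) and \ref{crowd}, the vertices in $B(x_0,2n^{-1/d})$ contribute $o(n^\sigma\sqrt{\log n})$ to $W_n$ on half of $B(x_0,n^{-1/d})$. There the other vertices contribute at most
\[Cn^\sigma\sum_{t\ge1}t^{-\sigma}(t+\log n)^{\gamma\beta}\log(t+\log n)=o\bigl(n^\sigma\sqrt{\log n}\bigr).\]
The $n$th term of \eqref{summable} is therefore at least $c/(n\sqrt{\log n})$, a contradiction.
\end{proof}

Now fix an integer $b\ge1$ and a prominent pair $(N,u)$, and set
\[k=D_N(u),\qquad T=Nk^b,\qquad\mathcal R=\{x:N\rho(x,x_u)^d\le k^b\}.\]
We always assume that $k$ is sufficiently large in terms of $b$ and the outcome. Constants may depend on these, but not on $(N,u)$. For $x\in\mathcal R$ and $n\le T$ we have $\ell_n(x)\le k^C$, so the logarithms in Lemma \ref{reg} are $O(\log k)$.

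Call a vertex \emph{small} if its degree is at most $(\log k)^2$. Call a radius $r$ \emph{saturated} at time $n$ if $W_n(x_u;r)\ge k^{\zeta/2}n^\sigma$. We first show that saturation stops newcomers from growing.

\begin{lem}\label{stifle}
Let $N\le N'\le n\le T$ and $B(x_u,r)\subseteq\mathcal R$. If $2r$ is saturated at all times in $[N',n)$, then every vertex $j>N'$ of $G_n$ in $B(x_u,r)$ is small at time $n$.
\end{lem}
\begin{proof}
Let $j\le m<n$ and $t=(k/m)^{1/d}$. The vertex $u$ alone makes $2t$ saturated at time $m$. Hence $2\max\{r,t\}$ is saturated, and $W_m\ge k^{\zeta/2}m^\sigma$ on $B(x_j,t)$. Using \eqref{int} inside this ball and Lemma \ref{reg}(b) outside it,
\[mP_m(j)\le CD_m(j)^\theta k^{-\zeta/(2\sigma)}+CD_m(j)^\beta\int_k^\infty\Bigl(\frac{\log z}z\Bigr)^\sigma dz\le k^{-c}D_m(j)^\beta.\]
We have $\sum_{N\le m\le T}1/m=O(\log k)$. So if $j$ is small before some time $m'\le n$, then $A_{m'}(j)\le1$. Lemma \ref{reg}(d) then gives $D_{m'}(j)=O(\log k)$, and the result follows by induction on $m'$.
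\end{proof}

Conversely, a large vertex with only small vertices nearby forces the smoothed sum to be large. Either it grows, or something further away is strong enough to prevent this.

\begin{lem}\label{explode}
Let $2N\le n\le T$, $r\le\Delta$ and $k'\ge k$. Suppose that $D_{\lfloor n/2\rfloor}(w)\ge k'$, that $B(x_w,r)\subseteq\mathcal R$, and that all other vertices of $G_n$ in this ball are small at time $n$. Then $W_n(x_w;r)\ge(k')^\zeta n^\sigma$.
\end{lem}
\begin{proof}
Put $F=(k')^\zeta n^\sigma$ and suppose that $W_n(x_w;r)<F$. For $\lfloor n/2\rfloor\le m\le n$, define $t_m$ by $D_m(w)^\beta t_m^{-s}=F$. Then $t_m<r$, and
\[nt_m^d=D_m(w)^\theta(k')^{-(\theta-1)/2}\ge D_m(w)^{(\theta+1)/2}.\]
Consider $W_m$ on $B(x_w,t_m/2)$. The vertex $w$ contributes at least $F$. Vertices outside $B(x_w,r)$ contribute at most $4^sW_n(x_w;r)\le4^sF$. By Lemma \ref{crowd}, the rest contribute at most $(\log k)^Cn^\sigma\le F$ on half of the ball. Hence
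\[P_m(w)\ge ct_m^d\ge cD_m(w)^{(\theta+1)/2}/n.\]
By Lemma \ref{reg}(d), each block of $\lceil n/\log k\rceil$ steps takes the degree of $w$ from $D\ge k$ to at least
\[cD^{(\theta+1)/2}/\log k-C\log k\ge D^{(\theta+3)/4}.\]
There are at least $c\log k$ such blocks between $n/2$ and $n$. For large $k$ this contradicts $D_n(w)\le nt_n^d\le nr^d\le Ck^{2b}$.
\end{proof}

Together these lemmas keep a ball of fixed radius saturated. Define $r_0$ by $Nr_0^d=k^{-4/\gamma}$.

\begin{lem}\label{persist}
For $N\le n\le T$ we have $W_n(x_u;r_0)\ge k^\zeta n^\sigma$.
\end{lem}
\begin{proof}
For $n<2N$ the contribution of $u$ suffices. Let $n\ge2N$, and suppose the claim holds at all earlier times. By \eqref{smooth}, $2r_0$ is saturated at those times. By Lemma \ref{reg}(c) and prominence, $u$ is the only vertex of $G_N$ in $B(x_u,r_0)$. So by Lemma \ref{stifle} all other vertices of $G_n$ in this ball are small. Apply Lemma \ref{explode} with $w=u$ and $k'=k$.
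\end{proof}

We use this to find vertices whose degree is a power of the time. Let $b_0=\lceil10/\gamma\rceil$.

\begin{lem}\label{iterate}
There are prominent pairs with $k$ arbitrarily large and $N\le k^{b_0}$.
\end{lem}
\begin{proof}
Take $b=b_0$ and a pair from Lemma \ref{start}. Put $V=Tr_0^d=k^{b-4/\gamma}$ and $V_j=V+T\rho(x_j,x_u)^d$. Since $V^2\ge k^{b+2/\gamma}$, we have
\[\ell_T(x_j)\le C(k^{b+1/\gamma}+V_j)\le V_j^2.\]
If $D_T(j)\le V_j^{2\gamma}$ for every $j\le T$, then Lemma \ref{reg}(a) gives
\[W_T(x_u;r_0)\le CT^\sigma\sum_jV_j^{2\gamma\beta-\sigma}\le CT^\sigma V^{-(\sigma-1)/2}\log V,\]
contrary to Lemma \ref{persist}. So some $j$ has $D_T(j)>V_j^{2\gamma}$. The pair $(T,j)$ is prominent, and its degree is at least $V^{2\gamma}\ge k^{12}$. Replacing $(N,u)$ by $(T,j)$ therefore increases $k$ and at least halves $N/k^b$. Repeat until $N\le k^b$.
\end{proof}

Finally, the saturated ball spreads over the torus.

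\begin{lem}\label{spread}
There is $b_1=b_1(d,s,\beta)\ge b_0$ with the following property. If $b>b_1$ and $N\le k^{b_0}$, then $W_n(x)\ge k^{\zeta/2}n^\sigma$ for all $x\in\T$ and $k^{b_1}\le n\le T$.
\end{lem}
\begin{proof}
Here $\mathcal R=\T$. For an integer $e\ge b_0$, let $\mathcal S(r,e)$ be the statement
\[W_n(x_u;r)\ge k^{3\zeta/4}n^\sigma\qquad\text{for }k^e\le n\le T.\]
Lemma \ref{persist} gives $\mathcal S(r_0,b_0)$. Let $r_0\le r\le\Delta$ and $R=\min\{\Delta,rk^{\zeta/(8s)}\}$. We show that $\mathcal S(r,e)$ implies $\mathcal S(R,e')$, where $e'>e$ depends only on $e,d,s,\beta$. Since $r_0^d\ge k^{-b_0-4/\gamma}$, a number of such steps independent of $b$ reaches the radius $\Delta$. The lemma then follows from \eqref{smooth}.

Call a vertex \emph{old} if its index is at most $k^e$, and \emph{young} otherwise. By $\mathcal S(r,e)$ and \eqref{smooth}, $4R$ is saturated throughout $[k^e,T]$. By Lemma \ref{stifle}, the young vertices in $B(x_u,2R)$ are small up to time $T$. By Lemma \ref{reg}(c), any two old vertices are more than $r_1=\min\{r_0,k^{-5e/d}\}$ apart. Put $k'=k(2\Delta/r_1)^{s/\zeta}$. Let $k^{e'}\le n\le T$ and $m=\lfloor n/2\rfloor$.

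Suppose first that some old vertex $w$ in $B(x_u,R)$ has $D_m(w)\ge k'$. All other vertices in $B(x_w,r_1)$ are young and small, so Lemma \ref{explode} gives
\[W_n(x_u;R)\ge W_n(x_w;2R)\ge(r_1/2R)^s(k')^\zeta n^\sigma\ge k^\zeta n^\sigma.\]

Otherwise, split $W_m(x_u;r_0)$ into three parts. Old vertices in $B(x_u,R)$ contribute at most $(k^e+1)(k')^\beta r_0^{-s}$. This is bounded by a power of $k$ whose exponent depends only on $e,d,s,\beta$. We choose $e'$ so that it is at most $m^\sigma$; then also $mr_0^d\ge1$. Young vertices in $B(x_u,R)$ contribute at most $(\log k)^Cm^\sigma$, by Lemma \ref{crowd}. The remaining vertices contribute at most $2^sW_m(x_u;R)$. The total is at least $k^\zeta m^\sigma$ by Lemma \ref{persist}, so
\[W_n(x_u;R)\ge W_m(x_u;R)\ge ck^\zeta n^\sigma\ge k^{3\zeta/4}n^\sigma.\qedhere\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{share} for $s>d$]
Fix $b>b_1$ and take pairs from Lemma \ref{iterate} with $k\to\infty$. Lemma \ref{spread} and \eqref{int} give $Q_n(K)\le CK^\theta k^{-\zeta/(2\sigma)}$ for $k^{b_1}\le n\le T$. Since $T\ge k^b$, the lower limit in the proposition is at most $b_1/b$. Now let $b\to\infty$.
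\end{proof}

\subsection{Proofs of Theorems \ref{hubs} and \ref{cascade}}

Let $\beta>\bc$. We use the Lyapunov function
\[\Phi_n=\int_\T\log W_n(x)\,dx.\]
Finite-dimensional functions of this kind appear in \cite{BBCL,J13}. Take $q\in(\bc,\beta)$ and put $\vartheta=\beta/q$, which can be any number in $(1,\theta)$. By Jensen's inequality and subadditivity,
\begin{equation}\label{phiM}
e^{\Phi_n/q}\le\int_\T W_n^{1/q}\le C\sum_iD_n(i)^\vartheta\le CnM_n^{\vartheta-1}.
\end{equation}
Also $W_n\ge\Delta^{-s}M_n^\beta$ everywhere, so \eqref{int} gives
\begin{equation}\label{PM}
P_n(i)\le C(D_n(i)/M_n)^\vartheta.
\end{equation}

\begin{lem}\label{linear}
Almost surely $\inf_nM_n/n>0$.
\end{lem}
\begin{proof}
If $v_{n+1}$ attaches to a vertex $i$ of degree $D$, concavity of the logarithm gives
\[\Phi_{n+1}-\Phi_n\ge\int_\T\log\Bigl(1+p_n(i,x)\bigl((1+1/D)^\beta-1\bigr)\Bigr)dx\ge\frac{\beta P_n(i)}{D+1}.\]
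On this event put $Y_{n+1}=\min\{2,nP_n(i)/(D+1)\}$. We have $\min\{2,y\}\ge2-1/y$ for $y>0$, and $\sum_i(D_n(i)-1)=n-1$. Hence, for every integer $K\ge1$,
\[\E(Y_{n+1}\mid\F_n)\ge\sum_{i:D_n(i)>K}\Bigl(2P_n(i)-\frac{D_n(i)+1}n\Bigr)\ge1-2Q_n(K)-\frac2K.\]
The martingale $\sum_n(Y_{n+1}-\E(Y_{n+1}\mid\F_n))/n$ is bounded in $L^2$, so it converges. Thus almost surely, for all $m<n$ and all choices of positive integers $K_l$,
\begin{equation}\label{drift}
\Phi_n-\beta\log n\ge\Phi_m-\beta\log m-2\beta\sum_{l=m}^{n-1}\frac{Q_l(K_l)+1/K_l}l-C.
\end{equation}
Taking $K_l$ to be a large constant, Proposition \ref{share} gives $\limsup\Phi_n/\log n\ge\beta$.

By \eqref{phiM} and \eqref{PM}, there is $\epsilon>0$ such that $\Phi_n\ge(\beta-\epsilon)\log n$ implies $Q_n(\lceil n^\epsilon\rceil)\le Cn^{-\epsilon}$. Choose a large $m$ with $\Phi_m\ge(\beta-\epsilon/2)\log m$. Using \eqref{drift} with $K_l=\lceil l^\epsilon\rceil$, induction on $n\ge m$ gives
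\[\Phi_n-\beta\log n\ge-\tfrac\epsilon2\log m-C\ge-\epsilon\log n.\]
So $\Phi_n-\beta\log n$ is bounded below, and \eqref{phiM} completes the proof.
\end{proof}

\begin{lem}\label{finite}
Almost surely there is a finite non-empty set $H$ such that $\liminf D_n(h)/n>0$ for $h\in H$, and $D_n(i)\le C\log(i+2)$ for all $n$ and all $i\notin H$.
\end{lem}
\begin{proof}
For a vertex $i$ put $Z_n=A_n(i)+\log(i+2)$. Lemma \ref{reg}(d) gives $D_n(i)\le CZ_n$. By \eqref{PM} and Lemma \ref{linear}, $Z_{n+1}-Z_n\le C(Z_n/n)^\vartheta$. By convexity it follows that
\[Z_m^{1-\vartheta}-Z_n^{1-\vartheta}\le Cm^{1-\vartheta}\qquad(\bar\imath\le m\le n).\]
So there is $\delta>0$, independent of $i$, such that $Z_m\le\delta m$ implies $\sup_nZ_n\le2Z_m$. For all large $i$ this applies with $m=i$.

Let $H$ be the finite set of vertices with $Z_m>\delta m$ for every $m\ge\bar\imath$. These have linear degree by Lemma \ref{reg}(d), and the others satisfy the stated bound. Lemma \ref{linear} shows that $H$ is non-empty.
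\end{proof}

Since $q$ can be arbitrarily close to $\bc$, \eqref{PM} now gives
\begin{equation}\label{nonhub}
\max_{i\notin H}P_n(i)\le n^{-\theta+o(1)}.
\end{equation}

\begin{proof}[Proof of Theorems \ref{cascade} and \ref{hubs}(2)]
By L\'evy's extension of the Borel--Cantelli lemma, a sum of adapted indicators and its compensator are almost surely either both bounded or asymptotically equal. Therefore
\begin{equation}\label{levy}
1+X_n(k)\asymp1+\sum_{m<n}\ \sum_{i:D_m(i)=k}P_m(i).
\end{equation}
Hubs have degree $k$ only finitely often. So \eqref{nonhub} gives $X_n(k)\le C+\sum_{m<n}X_m(k-1)m^{-\theta+o(1)}$. Induction from $X_n(0)=n+1$ proves the upper bounds in Theorem \ref{cascade}. In particular $X_n(k)$ is bounded for large $k$. With Lemma \ref{finite}, this proves Theorem \ref{hubs}(2).

For the lower bounds, choose a closed ball $O$ with rational centre and radius which contains no hub. We claim that $P_n(i)\ge cn^{-\theta}$ for large $n$ and all $i\le n$ with $x_i\in O$. If $s\le d$, Jensen's inequality and \eqref{phiM} give $P_n(i)\ge c\int W_n^{-1}\ge ce^{-\Phi_n}\ge cn^{-\beta}$.

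If $s>d$, put $t=n^{-\theta/d}$. The probability that some ball of radius $t$ contains $J$ vertices of $G_n$ is $O(n^{\theta-J(\theta-1)})$, which is summable for large $J$. So Lemma \ref{crowd} applies to the non-hubs with bounded $\Gamma$, and they contribute $O(t^{-s})=O(n^\beta)$ to $W_n$ on half of $B(x_i,t)$. There the hubs contribute $O(n^\beta)$, and $i$ contributes at least $n^\beta$. This proves the claim.

Let $X_n^O(k)$ count only vertices in $O$. The analogue of \eqref{levy} holds almost surely for all the countably many choices of $O$. There are $X_m^O(k-1)-X_m^O(k)$ vertices of degree $k$ in $O$, and $\sum m^{-\theta}<\infty$. Hence
\[1+X_n^O(k)\ge c\sum_{m<n}X_m^O(k-1)m^{-\theta}.\]
By induction, $X_n^O(k)$ is at least of order $n^{1-k(\theta-1)}$ when this exponent is positive, and at least of order $\log n$ when it is zero.
\end{proof}

It remains to show that the shares of the hubs converge. For $a\in(0,\infty)^H$ let
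\[\Lambda(a)=\frac1\beta\int_\T\log\Bigl(\sum_{h\in H}a_h^\beta\rho(x,x_h)^{-s}\Bigr)dx-\sum_{h\in H}a_h,\qquad\text{so that}\quad a_h\,\partial_h\Lambda=\pi_h(a)-a_h.\]
The function $\Lambda$ is real analytic. Indeed, when every $|\arg a_h|<\pi/(4\beta)$ the integrand is holomorphic in $a$, and is locally dominated by an integrable function of $x$.

We use the {\L}ojasiewicz inequality \cite{Loj}: if $f$ is real analytic near $z$, then $|f-f(z)|^\mu\le C|\nabla f|$ near $z$ for some $\mu\in[\frac12,1)$. Its use in stochastic approximation is known; see Tadi\'c \cite{Tad}. We include the short argument.

\begin{proof}[Proof of Theorem \ref{hubs}(1) and (3)]
Let $a(n)=(D_n(h)/n)_{h\in H}$, which stays in a compact subset of $(0,\infty)^H$. The numbers $\pi_h(a(n))-P_n(h)$ are non-negative, and their sum is $\sum_{i\notin H}P_n(i)$. So by \eqref{nonhub}, for some $\epsilon\in(0,\frac14)$,
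\begin{equation}\label{sa}
a(n+1)-a(n)=\frac{\pi(a(n))-a(n)+\xi_{n+1}+O(n^{-\epsilon})}{n+1},
\end{equation}
where $\xi_{n+1}(h)=D_{n+1}(h)-D_n(h)-P_n(h)$.

Almost surely $\sum_nn^{-3/4}\xi_n(i)$ converges for every vertex $i$. Hence $z_n=a(n)+\sum_{m>n}\xi_m/m$ is within $O(n^{-1/4})$ of $a(n)$, and it satisfies \eqref{sa} without the noise term. With $g_n=|\nabla\Lambda(z_n)|+n^{-\epsilon/2}$, Taylor's theorem gives, for large $n$,
\[|z_{n+1}-z_n|\le Cg_n/n,\qquad\Lambda(z_{n+1})-\Lambda(z_n)\ge(cg_n^2-Cn^{-\epsilon})/n.\]
So $\Lambda(z_n)$ has a limit $\Lambda_*$. For large $C'$, the sequence $e_n=\Lambda_*-\Lambda(z_n)+C'n^{-\epsilon}$ satisfies $e_n-e_{n+1}\ge cg_n^2/n$, and so decreases to $0$.

The limit points of $(z_n)$ form a compact set on which $\Lambda=\Lambda_*$. Covering it by finitely many {\L}ojasiewicz neighbourhoods gives $e_n^\mu\le Cg_n$ for large $n$. Thus
\[e_n^{1-\mu}-e_{n+1}^{1-\mu}\ge(1-\mu)e_n^{-\mu}(e_n-e_{n+1})\ge cg_n/n\ge c|z_{n+1}-z_n|.\]
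Hence $z_n$ and $a(n)$ converge to some $a$, and $\pi(a)=a$ because $\sum1/n=\infty$. Since $\sum_ha_h=1$, the non-hubs receive $o(n)$ edges, and part (3) follows from the law of large numbers.
\end{proof}

\subsection{Proof of Theorem \ref{number}}

The function $\Lambda$ makes sense for any $m$ points of $\T$ in place of the hub locations. It is jointly continuous in $a$, $\beta$ and these points. Call $m$ distinct points a \emph{trap} if $\max_{\mathcal K}\Lambda>\max_{\partial\mathcal K}\Lambda$ for some compact $\mathcal K\subset(0,\infty)^m$. This property survives small changes of the points and of $\beta$.

\begin{lem}\label{trap}
If $\beta>\bc$ and there is a trap of $m$ points, then $|H|=m$ with positive probability.
\end{lem}
\begin{proof}
With positive probability $x_0,\dots,x_{m-1}$ form a trap. Condition on these locations, and let $a(n)=(D_n(h)/n)_{h<m}$. A maximiser $a^*$ of $\Lambda$ on $\mathcal K$ is a critical point, so its coordinates sum to $1$. For large $N$ there is therefore positive probability that $a(N)=a^*+O(1/N)$ and that all other vertices of $G_N$ have degree $1$. Condition on such a history, and let $n^*$ be the first later time at which $a(n)\notin\mathcal K$.

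For $i\ge m$, start the first supermartingale of Lemma \ref{reg} at time $i'=\max\{i,N\}$. With probability $1-o(1)$ as $N\to\infty$, we get
\[D_n(i)\le2\sum_{l=i'}^{n-1}P_l(i)+4\log i'\qquad\text{for all }i\ge m,\ n\ge i'.\]
Before $n^*$ we have $M_n\ge cn$, so the argument of Lemma \ref{finite} bounds these degrees by $C\log n$. Hence \eqref{sa} holds before $n^*$, with constants independent of $N$.

By Taylor's theorem, $\Lambda(a(\min\{n,n^*\}))$ is then at least $\Lambda(a^*)-CN^{-\epsilon}$ plus a martingale of variance $O(1/N)$. By Doob's inequality, with probability $1-o(1)$ it stays above $\Lambda(a^*)-o(1)$. This forces $n^*=\infty$, since $a(n^*)$ would be within $O(1/N)$ of $\partial\mathcal K$. So $H=\{0,\dots,m-1\}$ with positive probability.
\end{proof}

\begin{proof}[Proof of the positive probability statements]
One point is always a trap, since then $\Lambda(a)=\log a-a+\text{constant}$.

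Let $s\le d$, and take $m$ equally spaced points on a coordinate circle. The corresponding functions $\rho(\cdot,y)^{-s}$ are linearly independent, so $\Lambda$ is strictly concave when $\beta=1$. By symmetry $(1/m,\dots,1/m)$ is a critical point. So the points form a trap for $\beta=1$, and hence for $\beta$ near $1$.

Let $s>d$ and $\beta=\sigma$, and take two points $y_1,y_2$ at distance $\Delta$. Then $\Lambda$ extends continuously to $[0,\infty)^2\setminus\{0\}$, and tends to $-\infty$ at $0$ and at infinity. Its maximum on the axes is $\Lambda(1,0)=\Lambda(0,1)$. We have
\[\Lambda(1,t)-\Lambda(1,0)=\frac1\sigma\int_\T\log\Bigl(1+t^\sigma\frac{\rho(x,y_1)^s}{\rho(x,y_2)^s}\Bigr)dx-t.\]
Substitute $x=y_2+t^{1/d}z$. With $\omega_d$ the volume of the unit ball, Fatou's lemma gives
\[\liminf_{t\downarrow0}\frac{\Lambda(1,t)-\Lambda(1,0)}t\ge\omega_d\Delta^d\,\frac{\pi/\sigma}{\sin(\pi/\sigma)}-1.\]
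This is positive, because a ball of radius $\Delta$ covers $\T$ and so $\omega_d\Delta^d\ge1$. Thus the maximum of $\Lambda$ is not attained on the axes, and $\mathcal K=[\delta,1/\delta]^2$ shows, for small $\delta$, that we have a trap. It remains one for $\beta$ near $\sigma$.
\end{proof}

For uniqueness we show that all equilibria with several hubs are unstable. Avoidance of unstable equilibria goes back to Pemantle \cite{Pem}. We argue directly, since ours are not known to be isolated.

\begin{proof}[Proof of uniqueness for large $\beta$]
Fix at least two distinct locations and a positive solution of $a=\pi(a)$. Write $p_h(x)$ for the integrand defining $\pi_h(a)$. The Jacobian $J$ of $\pi$ at $a$ has entries
\[J_{hg}=\frac\beta{a_g}\int_\T p_h(\mathbf 1_{h=g}-p_g).\]
It is self-adjoint for the inner product $\sum_hy_hy_h'/a_h$, whose norm we use below.

Let $h$ minimise $a_h$, and define $r$ by $a_h^\beta r^{-s}=\sum_{g\ne h}a_g^\beta\rho(x_g,x_h)^{-s}$. All other locations are at distance at least $r$ from $x_h$. So at distance $t$ from $x_h$,
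\[(r/t-1)_+^s\le\frac{p_h}{1-p_h}\le(r/t+1)^s.\]
Put $r'=r/(2\sqrt d)\le\frac14$. Then $p_h\ge\frac12$ for $t\le r'$, so the region $t\ge r'/2$ carries at least a third of $\int p_h=a_h$. In that region $1-p_h\ge c(d,s)$. Hence $J_{hh}\ge c(d,s)\beta/3$.

Choose $\beta^*\ge2\bc$ so that this bound exceeds $1$ for $\beta>\beta^*$. Then the top eigenvalue $\lambda$ of $J$ exceeds $1$. A corresponding unit eigenvector $e$ lies in the range of $J$, so its coordinates sum to zero.

Consider the urn which at each step adds a ball of colour $h$ with probability $\pi_h$, evaluated at its current proportions. Since $P_n(h)\le\pi_h$, the degrees of a fixed finite set of vertices can be coupled with this urn, from any given time until an edge goes to a vertex outside the set. As $\theta>2$, Theorems \ref{hubs} and \ref{cascade} show that only finitely many edges go to non-hubs. By countability, it therefore suffices to show that each $a$ as above has a neighbourhood $U$ in which the urn's proportions almost surely do not remain forever.

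Take $U$ convex and so small that the Jacobian is within $\epsilon$ of $J$ on $U$. If the claim fails, L\'evy's zero--one law gives states, with an arbitrarily large number $n$ of balls, from which the urn stays in $U$ with probability at least $0.9$. Start a second urn from the same state, adding $\delta n^{-1/2}e$ to its probabilities for the first $n$ steps. The relative entropy of the two laws is $O(\delta^2)$. By Pinsker's inequality, for small $\delta$ the second urn stays in $U$ with probability at least $0.8$.

Couple the urns maximally at each step, and let $y_l$ be the difference of their contents when each has $l$ balls. While both are in $U$, the increment of $y_l$ has conditional mean $(J+O(\epsilon))y_l/l+\delta n^{-1/2}e\mathbf 1_{l<2n}$. Its conditional variance is $O(|y_l|/l+n^{-1/2}\mathbf 1_{l<2n})$. Unless an urn leaves $U$, Doob's and Gronwall's inequalities give
\[y_{2n}=\delta\sqrt n\Bigl(e\int_1^2(2/t)^\lambda dt+O(\epsilon)\Bigr),\qquad y_{2l}=2^Jy_l+O(\epsilon|y_l|)\quad(l\ge2n).\]
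The first estimate fails with probability $o(1)$, and the second with conditional probability $O(\epsilon^{-2}/|y_l|)$.

Let $\Pi$ be the orthogonal projection onto the top eigenspace. For small $\epsilon$, the first estimate puts $y_{2n}$ in the cone $|\Pi y|\ge|y-\Pi y|$. The second preserves this cone, and multiplies $|\Pi y|$ by at least $2^\lambda-C\epsilon>2$. Along $l=2n,4n,\dots$ the failure probabilities therefore sum to $o(1)$. So with probability at least $0.7-o(1)$, the ratio $|y_l|/l$ is unbounded, which is impossible.
\end{proof}

\subsection{Proofs of Theorems \ref{critical} and \ref{threshold}}

\begin{proof}[Proof of Theorem \ref{critical}(1)]
We have $P_n(i)\le CD_n(i)^\theta n^{-1}\log(n+1)$. For $s>d$ this follows from Lemma \ref{reg}(b) and \eqref{int}, and for $s\le d$ from $W_n\ge cn$. Lemma \ref{reg}(d) then gives $M_n\le CM_n^\theta\log^2n$ for $n\ge2$.
\end{proof}

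For part (2) let $\beta=\sigma>1$. Constants in the next two lemmas are deterministic. If all its competitors had degree $1$, a vertex of degree $k$, with $1\ll k\ll n$, would gain edges at rate asymptotic to $k/n$. This is exactly the rate needed for linear growth, so we must gain a constant factor.

\begin{lem}\label{moments}
There is $\kappa\in(0,1)$ such that, for all $p\ge1$, $i\ne j$ and $n\ge\bar\jmath$,
\[\E\bigl(D_n(j)^p\mid x_i,x_j\bigr)\le C_p(n/\bar\jmath)^{\kappa p}.\]
\end{lem}
\begin{proof}
Condition on $x_i,x_j$ throughout. We will find $\kappa_0\in(0,1)$ such that each moment of $(mP_m(j)-\kappa_0D_m(j))_+$ is bounded uniformly in $m,i,j,x_i,x_j$. Given this, take $\kappa\in(\kappa_0,1)$. Young's inequality gives
\[\E D_{m+1}(j)^p\le(1+\kappa p/m)\,\E D_m(j)^p+C_p/m\]
for $m+1\ne i$. The step $m+1=i$ costs a factor of at most $2^p$, and the lemma follows.

Generate the edges from independent uniform variables $U_l$, so that $v_l$ attaches to its nearest predecessor $w$ whenever $U_l\le p_{l-1}(w,x_l)$. Fix $m$ and $k\le m$, and write $|x-y|=m^{1/d}\rho(x,y)$. Call the points $x_l$ with $l\le m$ and $l\notin\{i,j\}$ \emph{free}. With $\epsilon=1/10$, put
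\[\phi(x)=k^\sigma|x-x_j|^{-s},\qquad Y(x)=\sum_{x_l\text{ free}}|x-x_l|^{-s}\,\mathbf 1\{|x-x_l|^d\le k^\epsilon\}.\]
On the event $D_m(j)=k$ we have $p_m(j,x)\le\phi/(\phi+Y)$.

We improve this bound on the annulus $\mathcal A=\{4^s\le\phi\le8^s\}$, whose volume is a constant times $k/m$. Let $E(x)$ be the event that:
\begin{itemize}
\item $Y(x)\le L$, and exactly two free points satisfy $|x-x_l|\le4$;
\item the earlier one, $x_w$, has $1\le|x-x_w|\le2$;
\item the later one, $x_l$, has $|x-x_l|\le\frac12$, $l>m/2$ and $U_l\le5^{-s}/(8^s+L+1)$.
\end{itemize}
For a suitable constant $L$ and all large $k$, this event has probability bounded away from $0$.

Suppose that $k$ is large, $D_m(j)=k$, $x\in\mathcal A$, $|x-x_i|>4$ and $E(x)$ holds. Then $w$ is the nearest predecessor of $l$. If $l$ attaches to $w$, then $D_m(w)\ge2$. If it does not, the bound on $U_l$ gives $W_{l-1}(x_l)\ge2^s(8^s+L+1)m^\sigma$. Also $W_m(x)\ge2^{-s}W_{l-1}(x_l)$, because $|x_l-x_{l'}|\ge\frac12$ for all $l'<l$. In both cases
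\[m^{-\sigma}W_m(x)\ge\phi(x)+Y(x)+2^{-s},\]
so $p_m(j,x)\le\phi/(\phi+Y)-c_0$ for a constant $c_0>0$.

Let $\delta(x)=\min_{l\le m}|x-x_l|$, all of whose moments are uniformly bounded. On the event $D_m(j)=k$ we obtain $mP_m(j)\le I_k+I_k'+C$, where
\[I_k=m\int_{|x-x_j|^d\le k^{1+\epsilon}}\Bigl(\frac\phi{\phi+Y}-c_0\mathbf 1_{\mathcal A}\mathbf 1_{E(x)}\Bigr)dx,\qquad I_k'=m\int_{|x-x_j|^d>k^{1+\epsilon}}\phi\,\delta^s\,dx.\]
Increasing $C$ makes this valid for small $k$ too. By Minkowski's inequality, $\|I_k'\|_p\le C_pk^{1-\epsilon(\sigma-1)}$ for every $p$.

To bound $\E I_k$, let $g(y)=\int_{\R^d}(1+y\|z\|^s)^{-1}dz=g(1)y^{-1/\sigma}$. The law of $Y=Y(x)$ does not depend on $x$, so for large $k$
\[\E I_k\le k\,\E\bigl(g(Y)\mathbf 1_{Y>0}\bigr)+Ck^{1+\epsilon}e^{-ck^\epsilon}-ck.\]
As $k\to\infty$, uniformly in $m\ge k$, $Y$ converges in law to $Y_\infty=\sum_{z\in\mathcal P}\|z\|^{-s}$, where $\mathcal P$ is a unit Poisson process on $\R^d$. Bounding $Y$ below by its largest term shows that $g(Y)\mathbf 1_{Y>0}$ is uniformly integrable. By the Mecke formula,
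\[\E g(Y_\infty)=\E\sum_{z\in\mathcal P}\frac{\|z\|^{-s}}{Y_\infty}=1.\]
Hence $\E I_k\le(1-3c_1)k$ for large $k$, with some $c_1\in(0,\frac13)$.

Changing one free pair $(x_l,U_l)$ changes $I_k$ by $O(k^\epsilon)$. There is no change unless the old or new location lies in a fixed set of volume $O(k^{1+\epsilon}/m)$. So the Doob martingale of $I_k$ has increments $O(k^\epsilon)$ and total conditional variance $O(k^{1+3\epsilon})$. Bernstein's inequality for martingales \cite{Fre} gives, for large $k$,
\[\mathbb P\bigl(I_k>(1-2c_1)k\bigr)\le\exp(-ck^{1-3\epsilon}).\]
Also $I_k\le Ck^{1+\epsilon}$. It follows that, for every $p$, the sums $\sum_k\E(I_k-(1-2c_1)k)_+^p$ and $\sum_k\E(I_k'-c_1k)_+^p$ are uniformly bounded. So we may take $\kappa_0=1-c_1$.
\end{proof}

This upper bound limits the competition which any one vertex faces.

\begin{lem}\label{lower}
There are $\eta,L_0,C>0$, and $c(L)>0$ for each $L\ge L_0$, with the following property. For $i\le n$ and $V\ge1$, with probability at least $1-C(LV)^{-\eta}$,
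\[P_m(i)\ge c(L)D_m(i)/n\qquad\text{whenever }\bar\imath\le m\le n\text{ and }D_m(i)\ge V.\]
\end{lem}
\begin{proof}
Choose $0<\eta<\min\{\sigma-1,\kappa\}$ so that $p=1+\eta$ satisfies $\kappa p<1$. Let $F$ be the sum of $D_n(j)^\sigma\rho(x_i,x_j)^{-s}$ over those $j\le n$ with $n\rho(x_i,x_j)^d\ge V$. Subadditivity and Lemma \ref{moments} give $\E F^{p/\sigma}\le Cn^pV^{-\eta}$. So $F\le(Ln)^\sigma$ except with probability $C(LV)^{-\eta}$.

Next we bound the total degree near $x_i$. Condition on $x_i$ and on $x_j\in B(x_i,r)$, where $j\ne i$. The probability that $v_{m+1}$ attaches to $j$ by an edge longer than $r$ is zero if $m+1=i$. Otherwise it is at most
\[\int_{\rho(x,x_j)>r}\E\,p_m(j,x)^{p/\sigma}\,dx\le C(m/\bar\jmath)^{\kappa p}m^{-p}r^{-d\eta},\]
by Lemma \ref{moments}, the bound $W_m\ge m^\sigma\delta^{-s}$ and the Cauchy--Schwarz inequality. Summing over $m$ and $j$, the vertices other than $i$ in $B(x_i,r)$ receive in expectation at most $C(nr^d)^{1-\eta}$ edges longer than $r$ by time $n$. All other edges they receive come from $B(x_i,2r)$.

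Apply Markov's inequality to the long edges, and Chebyshev's inequality to the number of vertices in $B(x_i,2r)$, for $nr^d=V,2V,4V,\dots$. Except with probability $C(LV)^{-\eta}$ we get
\[\sum_{j\ne i:\ x_j\in B(x_i,r)}D_n(j)\le6Lnr^d\qquad\text{whenever }nr^d\ge V.\]

Assume both bounds hold, and let $nr^d=D_m(i)\ge V$. Consider $W_m$ on $B(x_i,r)$. The vertex $i$ contributes at least $n^\sigma$, and vertices outside $B(x_i,2r)$ contribute at most $2^sF$. Around each other vertex $j$ in $B(x_i,2r)$, delete the ball of radius $(\epsilon D_n(j)/n)^{1/d}$. For small $\epsilon=\epsilon(L)$ this deletes at most a quarter of $B(x_i,r)$. On what remains, the contribution of these vertices has integral at most
\[C\epsilon^{1-\sigma}n^{\sigma-1}\sum_jD_n(j)\le C(L)n^\sigma r^d.\]
By Markov's inequality, $p_m(i,\cdot)$ is bounded below on half of $B(x_i,r)$ by a constant depending only on $L$, as required.
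\end{proof}

\begin{proof}[Proof of Theorem \ref{critical}(2)]
Lemma \ref{moments} with large $p$, and the Borel--Cantelli lemma, give $M_n\le n^{\kappa_2}$ eventually for any $\kappa_2\in(\kappa,1)$. The same lemma with $p=\tau_1\in(1,1/\kappa)$ gives the upper bound on $\E X_n(k)$.

Lemma \ref{lower} with $V=1$ and large $L$ gives $\E(P_m(i)/D_m(i))\ge c/m$. Since $\log(1+1/D)\ge1/(2D)$, it follows that $\E\log D_n(i)\ge c\log(n/i)$ for $i\ge1$. For $i\le n/2$, Lemma \ref{moments} gives $\E\log^2D_n(i)\le C\log^2(n/i)$. By the Paley--Zygmund inequality, for large $\tau_2$ we have $D_n(i)>(n/i)^{1/\tau_2}$ with probability at least $c$. Summing over $1\le i\le nk^{-\tau_2}$ gives the lower bound on $\E X_n(k)$.

Finally, the martingale $\sum_m(D_{m+1}(0)-D_m(0)-P_m(0))/D_m(0)$ is bounded in $L^2$. So almost surely
\begin{equation}\label{logD}
\log D_n(0)=\sum_{m<n}\frac{P_m(0)}{D_m(0)}+O(1).
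\end{equation}
By Lemma \ref{lower} with $V=1$ and Markov's inequality, this sum is at least $\frac12c(L)\log n$ with probability at least $1-2CL^{-\eta}$, for every $n$. As $L$ is arbitrary, $\limsup\log D_n(0)/\log n>0$ almost surely.

Now apply Lemma \ref{lower} with $L=L_0$, $n=2^t$ and $V=t^{2/\eta}$. By Borel--Cantelli, almost surely for all large $m$,
\[D_m(0)\ge(\log m)^{3/\eta}\quad\text{implies}\quad P_m(0)/D_m(0)\ge c(L_0)/(2m).\]
Start from a large time $m$ at which $D_m(0)$ exceeds a fixed power of $m$. By induction using \eqref{logD}, the hypothesis then holds at all later times. Hence $\liminf\log D_n(0)/\log n\ge c(L_0)/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
Theorem \ref{hubs} covers $\beta>\bc$, so let $\beta\le\bc$. Put $I=\int_\T\rho(x,0)^{-s}dx\in(0,\infty]$. Truncating $\rho^{-s}$ and using the law of large numbers gives, almost surely,
\begin{equation}\label{lln}
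\liminf_n\ \inf_x\ \frac1n\sum_{i\le n}\rho(x,x_i)^{-s}\ge I.
\end{equation}

Suppose that $s\ge d$, and put $S_n=\sum_iD_n(i)^\beta$. Then $S_n/\inf W_n\to0$. For $s=d$ this holds because $S_n\le2n$ and $I=\infty$. For $s>d$ it follows from $S_n\le2nM_n^{\sigma-1}$, Theorem \ref{critical} and Lemma \ref{reg}(b). The next edge is longer than a given $r>0$ with conditional probability at most $r^{-s}S_n/\inf W_n$. So only $o(n)$ edges are longer than $r$, and $\nu_n$ converges to Lebesgue measure.

Suppose that $s<d$. For large $n$ and all $i$ we have
\[nP_n(i)\le C+(1-c)D_n(i).\]
For $\beta<1$ this follows from $nP_n(i)\le CD_n(i)^\beta$. For $\beta=1$, the excess degrees $D_n(i)-1$ add at least $(n-1)\Delta^{-s}$ to $W_n$, so \eqref{lln} gives $nP_n(i)\le D_n(i)I/(I+\Delta^{-s}-o(1))$.

Sum this bound over the vertices in a ball $O$ with rational centre and radius. By the law of large numbers for martingales, $z=\limsup2\nu_n(O)$ satisfies $z\le(1+C)\mathrm{Leb}(O)+(1-c)z$. So $z\le C'\mathrm{Leb}(O)$ for all such $O$, and no limit of $\nu_n$ has an atom.
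\end{proof}

\section{Examples}\label{s:examples}

\subsection{Two hubs on a circle}

Let $d=1$ and take two antipodal points. Then $a=(\frac12,\frac12)$ is a critical point of $\Lambda$. In the variables $\log a_h$, the Hessian there has eigenvalues $-\frac12$ and $\frac12(\beta j_s-1)$, where
\[j_s=4\int_0^1\frac{x^s(1-x)^s}{(x^s+(1-x)^s)^2}\,dx.\]
So the points form a trap whenever $\beta<1/j_s$. We have $j_1=2/3$ and $j_2=2-\pi/2$. By Lemma \ref{trap}, one hub and two hubs both have positive probability when $s=1$ and $1<\beta<3/2$. The same holds when $s=2$ and $2<\beta<2/(4-\pi)\approx2.33$.

\subsection{Quadratic attachment in two dimensions}

Let $d=2$ and $\beta=2$. By Theorem \ref{threshold}, condensation occurs exactly when $s<4$.

For $s\le2$ we have $\theta=2$. Infinitely many vertices then reach degree $2$, but only finitely many reach degree $3$. For $s=3$ we have $\theta=4/3$, so $X_n(1)=n^{2/3+o(1)}$ and $X_n(2)=n^{1/3+o(1)}$. Here infinitely many vertices reach degree $4$, but only finitely many reach degree $5$.

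These transitions accumulate at $s=4$, where there is no condensate and the degree tails are polynomial. For $s>4$ the maximum degree is at most polylogarithmic.

\begin{thebibliography}{99}
\bibitem{AH} D.~J. Aldous and B.~Huang. A spatial model of city growth and formation. arXiv:1209.5120, 2012.
\bibitem{BA} A.-L. Barab\'asi and R.~Albert. Emergence of scaling in random networks. \emph{Science} 286, 1999.
\bibitem{BBCL} M.~Bena\"im, I.~Benjamini, J.~Chen and Y.~Lima. A generalized P\'olya's urn with graph based interactions. \emph{Random Structures Algorithms} 46, 2015.
\bibitem{BB} G.~Bianconi and A.-L. Barab\'asi. Bose--Einstein condensation in complex networks. \emph{Phys. Rev. Lett.} 86, 2001.
\bibitem{BCDR} C.~Borgs, J.~Chayes, C.~Daskalakis and S.~Roch. First to market is not everything: an analysis of preferential attachment with fitness. \emph{Proc. STOC}, 2007.
\bibitem{DMM} S.~Dereich, C.~Mailler and P.~M\"orters. Nonextensive condensation in reinforced branching processes. \emph{Ann. Appl. Probab.} 27, 2017.
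\bibitem{Fre} D.~A. Freedman. On tail probabilities for martingales. \emph{Ann. Probab.} 3, 1975.
\bibitem{FJ} N.~Freeman and J.~Jordan. Extensive condensation in a model of preferential attachment with fitness. \emph{Electron. J. Probab.} 25, 2020.
\bibitem{HJY} J.~Haslegrave, J.~Jordan and M.~Yarrow. Condensation in preferential attachment models with location-based choice. arXiv:1806.10959, 2018.
\bibitem{J10} J.~Jordan. Degree sequences of geometric preferential attachment graphs. \emph{Adv. Appl. Probab.} 42, 2010.
\bibitem{J13} J.~Jordan. Geometric preferential attachment in non-uniform metric spaces. \emph{Electron. J. Probab.} 18, 2013.
\bibitem{JW} J.~Jordan and A.~R. Wade. Phase transitions for random geometric preferential attachment graphs. \emph{Adv. Appl. Probab.} 47, 2015.
\bibitem{KRL} P.~L. Krapivsky, S.~Redner and F.~Leyvraz. Connectivity of growing random networks. \emph{Phys. Rev. Lett.} 85, 2000.
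\bibitem{Loj} S.~{\L}ojasiewicz. \emph{Ensembles semi-analytiques}. IH\'ES notes, 1965.
\bibitem{MS} S.~S. Manna and P.~Sen. Modulated scale-free network in Euclidean space. \emph{Phys. Rev. E} 66, 2002.
\bibitem{OS} R.~Oliveira and J.~Spencer. Connectivity transitions in networks with super-linear preferential attachment. \emph{Internet Math.} 2, 2005.
\bibitem{Pem} R.~Pemantle. Nonconvergence to unstable points in urn models and stochastic approximations. \emph{Ann. Probab.} 18, 1990.
\bibitem{SM} P.~Sen and S.~S. Manna. Clustering properties of a generalised critical Euclidean network. \emph{Phys. Rev. E} 68, 2003. arXiv:cond-mat/0301617.
\bibitem{Tad} V.~B. Tadi\'c. Convergence and convergence rate of stochastic gradient search in the case of multiple and non-isolated extrema. \emph{Stochastic Process. Appl.} 125, 2015.
\bibitem{YJB} S.-H. Yook, H.~Jeong and A.-L. Barab\'asi. Modeling the Internet's large-scale topology. \emph{Proc. Natl. Acad. Sci. USA} 99, 2002.
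\end{thebibliography}
\end{document}
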